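\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the stability theorem for quasilinear parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bounded cylinder $Q=\Omega\times(0,T)$ we consider Cauchy--Dirichlet problems modelled on
\[
u_t-\Delta_pu=\mu\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0\ \text{ in }\Omega,
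\]
with $\mu$ a bounded signed measure and $u_0\in L^1(\Omega)$. We give a short, self-contained proof of the \emph{stability theorem} of Bidaut-V\'eron and Nguyen for renormalized solutions, including the strong convergence of the truncations on the whole cylinder. The limit is shown to be renormalized before its flux is identified, and strong convergence then follows from an energy identity.
\end{abstract}

\section{Introduction}

Throughout, $Q=\Omega\times(0,T)$ is a cylinder over a bounded domain $\Omega\subset\R^N$, and $\M_b(Q)$ is the space of bounded Radon measures on $Q$. Given $\mu\in\M_b(Q)$ and $u_0\in L^1(\Omega)$, consider
\begin{equation}\label{P}
\begin{cases}
u_t-\dv A(x,t,\nabla u)=\mu&\text{in }Q,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
The Carath\'eodory field $A$ is modelled on $|\xi|^{p-2}\xi$: there are $\Lambda_1,\Lambda_2>0$ and $a\in L^{p'}(Q)$ such that
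\begin{gather}
A(x,t,\xi)\cdot\xi\ge\Lambda_1|\xi|^p,\qquad |A(x,t,\xi)|\le a(x,t)+\Lambda_2|\xi|^{p-1},\label{A1}\\
(A(x,t,\xi)-A(x,t,\xi'))\cdot(\xi-\xi')>0\label{A2}
\end{gather}
for a.e.\ $(x,t)\in Q$ and all $\xi\ne\xi'$ in $\R^N$.

For the elliptic analogue of \eqref{P}, existence and stability of renormalized solutions are due to Dal Maso, Murat, Orsina and Prignet \cite{DMOP}. Malusa \cite{Ma} found a shorter proof of stability, which does not need the strong convergence of the truncations. Under stronger conditions on the operator, uniqueness and a further stability result were recently obtained in \cite{DKM}.

For \eqref{P} itself, distributional solutions were constructed in \cite{BG,BDGO} in the range
\begin{equation}\label{range}
p>2-\frac1{N+1},\qquad\text{that is,}\qquad m_c:=p-\frac N{N+1}>1.
\end{equation}
As in \cite{Pe,BN}, \emph{we always assume} \eqref{range}. Renormalized solutions were studied in \cite{BM} for integrable data, and in \cite{DPP} for measures that vanish on sets of zero parabolic capacity. To define this capacity, let
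\[
X=L^p(0,T;W^{1,p}_0(\Omega)),\qquad X'=L^{p'}(0,T;W^{-1,p'}(\Omega)),\qquad W=\{z\in X:z_t\in X'\},
\]
and for a Borel set $E\subset Q$ put
\[
c_p^Q(E)=\inf\{\|z\|_X+\|z_t\|_{X'}:\ z\in W,\ z\ge\chi_O\text{ a.e.},\ O\text{ open},\ E\subset O\subset Q\}.
\]
A measure in $\M_b(Q)$ belongs to $\M_0(Q)$ if it vanishes on all Borel sets of zero capacity, and to $\M_s(Q)$ if it is concentrated on one of them. A superscript $+$ on these spaces denotes their nonnegative elements. By \cite{DPP}, every $\mu\in\M_b(Q)$ splits uniquely as
\begin{equation}\label{dec1}
\mu=\mu_0+\mu_s,\qquad \mu_0\in\M_0(Q),\qquad \mu_s=\mu_s^+-\mu_s^-\in\M_s(Q),
\end{equation}
where $\mu_s^\pm$ are the (mutually singular) positive and negative parts of $\mu_s$. Moreover
\begin{equation}\label{dec2}
\mu_0=f-\dv g+h_t\qquad\text{for some } f\in L^1(Q),\ g\in L^{p'}(Q)^N,\ h\in X,
\end{equation}
and $(f,g,h)$ is called a decomposition of $\mu_0$. For general $\mu$, Petitta \cite{Pe} defined renormalized solutions, or R-solutions (Definition \ref{defR} below), and proved their existence.

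Our subject is the following theorem of Bidaut-V\'eron and Nguyen \cite[Theorem 1.1]{BN}. \emph{Narrow} convergence means convergence against every bounded continuous function on $Q$.

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{range}. Let $u_0\in L^1(\Omega)$, and let
\[
\mu=f-\dv g+h_t+\mu_s^+-\mu_s^-\in\M_b(Q)
\]
be decomposed as in \eqref{dec1}, \eqref{dec2}. Let $u_{0,n}\in L^1(\Omega)$ and
\[
\mu_n=f_n-\dv g_n+(h_n)_t+\rho_n-\eta_n\in\M_b(Q),
\]
where $\rho_n,\eta_n\in\M_b^+(Q)$ have the form
\[
\rho_n=\rho_n^1-\dv\rho_n^2+\rho_{n,s},\qquad \eta_n=\eta_n^1-\dv\eta_n^2+\eta_{n,s},
\]
and $f_n,\rho_n^1,\eta_n^1\in L^1(Q)$, $\,g_n,\rho_n^2,\eta_n^2\in L^{p'}(Q)^N$, $\,h_n\in X$, $\,\rho_{n,s},\eta_{n,s}\in\M_s^+(Q)$. Suppose that
\begin{gather*}
u_{0,n}\to u_0\text{ in }L^1(\Omega),\qquad f_n\wto f\text{ weakly in }L^1(Q),\qquad g_n\to g\text{ in }L^{p'}(Q)^N,\\
h_n\to h\text{ in }X,\qquad \rho_n\to\mu_s^+\text{ and }\eta_n\to\mu_s^-\text{ narrowly}.
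\end{gather*}
Let $u_n$ be an R-solution of \eqref{P} with data $(\mu_n,u_{0,n})$, relative to the decomposition $(f_n+\rho_n^1-\eta_n^1,\ g_n+\rho_n^2-\eta_n^2,\ h_n)$ of $\mu_{n,0}$, and set $U_n=u_n-h_n$.

Then there are a subsequence and an R-solution $u$ of \eqref{P}, relative to $(f,g,h)$, such that, with $U=u-h$,
\[
u_n\to u,\quad U_n\to U,\quad \nabla u_n\to\nabla u,\quad \nabla U_n\to\nabla U\qquad\text{a.e.\ in }Q,
\]
and the truncations satisfy $T_k(U_n)\to T_k(U)$ strongly in $X$ for every $k>0$.
\end{theorem}

The statement in \cite{BN} also requires uniform bounds on $|\mu_n|(Q)$, on $\rho_n^1,\eta_n^1$ in $L^1$, and on $\rho_n^2,\eta_n^2$ in $L^{p'}$. We shall not need them.

The proof in \cite{BN}, like the existence proof in \cite{Pe}, begins with the strong convergence of the truncations. It treats separately the regions near and far from the singular set, using a Landes regularization, two Steklov averages and products of capacitary cut-off functions. Its main estimate is an iterated limit in ten parameters.

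We argue in the opposite order, and these constructions disappear. Let $\sigma$ be the weak limit of the fluxes $A(x,t,\nabla u_n)-g_n$, not yet identified. A chain rule shows that the error in the renormalized equation for $(U,\sigma)$ is a measure bounded by a multiple of $|\mu_s|$. By its form, this error also belongs to $\M_0(Q)$, so it vanishes. It follows that $(U,\sigma)$ satisfies an energy \emph{identity}. Comparing it with the energy inequality for $U_n$, and using monotonicity once, we obtain both the value of $\sigma$ and the strong convergence.

The closest earlier arguments are those of Malusa \cite{Ma}, of Petitta, Ponce and Porretta \cite{PPP} for $\mu\in\M_0(Q)$, and of Petitta and Porretta \cite{PP} for $\mu\ge0$. From them we take the idea of passing to the limit in the equation of a truncation, with a measure as remainder. The two parabolic papers use another formulation of solution, rely on the a.e.\ convergence of gradients from \cite{BDGO}, and bypass the strong convergence of truncations. Here both convergences are proved. Renormalization by convolution goes back to DiPerna and Lions \cite{DL}, and bounding its defect by a singular measure is familiar from Ambrosio's work on transport equations \cite{Am}. The other known ingredients are credited where they occur. What appears to be new is Lemmas \ref{ren} and \ref{conc}, which work with an unidentified flux, and the deduction of Theorem \ref{main} from them.

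Section \ref{sec2} contains the definition, the calculus rules and the a priori estimates. Theorem \ref{main} is proved in Section \ref{sec3}. Only the Gagliardo--Nirenberg inequality and textbook analysis are used without proof.

\section{Renormalized solutions of problem (\ref{P})}\label{sec2}

\subsection{Notations and definition}

For $k,m>0$ and a continuous function $\beta$ on $\R$, put
\[
T_k(r)=\max\{-k,\min\{r,k\}\},\qquad H_m(r)=\min\{1,(2-|r|/m)^+\},\qquad \overline\beta(r)=\int_0^r\beta .
\]
Let $\mathcal S$ be the set of $S\in W^{2,\infty}(\R)$ with $S(0)=0$ and $S'$ compactly supported. It contains $\overline{H_m}$. Functions in $C^\infty(\overline Q)$ are restrictions of smooth functions on $\R^{N+1}$, and measures on $Q$ are extended by zero to $\overline Q$.

Set $X_b=X\cap L^\infty(Q)$. We write $v_j\wto v$ in $X_b$ when $(v_j)$ is bounded in $X$ and in $L^\infty(Q)$ and converges to $v$ in measure. Every $v\in X_b$ is such a limit of functions in $C_c^\infty(Q)$. For $\ell=b-\dv F\in X'+L^1(Q)$, with $b\in L^1(Q)$ and $F\in L^{p'}(Q)^N$, put
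\[
\langle\ell,v\rangle=\int_Q(bv+F\cdot\nabla v),\qquad v\in X_b .
\]
This bracket passes to the limit when $b,F$ converge in norm and $v_j\wto v$ in $X_b$. In particular it depends only on the distribution $\ell$. If $z$ is bounded and $\nabla z\in L^p(Q)^N$, we set $z\ell=zb+F\cdot\nabla z-\dv(zF)$, so that $\langle z\ell,v\rangle=\langle\ell,zv\rangle$.

\begin{definition}[\cite{Pe,BN}]\label{defR}
A function $u$ is an \textbf{R-solution} of \eqref{P}, relative to the decomposition $(f,g,h)$ of $\mu_0$, if $U=u-h$ satisfies
\begin{equation}\label{reg}
U\in L^\infty(0,T;L^1(\Omega))\cap L^q(0,T;W_0^{1,q}(\Omega))\quad\forall q\in[1,m_c),\qquad T_k(U)\in X\quad\forall k>0,
\end{equation}
and the following two conditions hold.

(i) For $S\in\mathcal S$ and $\varphi\in X_b$ with $\varphi_t\in X'+L^1(Q)$ and $\varphi(T)=0$,
\[
-\int_\Omega S(u_0)\varphi(0)-\langle\varphi_t,S(U)\rangle+\int_QA(x,t,\nabla u)\cdot\nabla(S'(U)\varphi)=\langle f-\dv g,S'(U)\varphi\rangle .
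\]

(ii) For $\varphi\in C(\overline Q)$ and both choices of sign,
\[
\lim_{m\to\infty}\frac1m\int_{\{m\le\pm U<2m\}}\varphi\,A(x,t,\nabla u)\cdot\nabla U=\int_Q\varphi\,d\mu_s^\pm .
\]
\end{definition}

\begin{remark}\label{prod}
Two elementary facts will be used often. First, $\nabla U=0$ a.e.\ on each level set of $U$. Second, if $b_n\wto b$ weakly in $L^1(Q)$ and $z_n\to z$ a.e.\ with $\sup_n\|z_n\|_\infty<\infty$, then $b_nz_n\wto bz$ weakly in $L^1(Q)$. This follows from Egorov's theorem and the equi-integrability of $(b_n)$.
\end{remark}

\subsection{Approximations by convolution}

Let $Y=\{w\in X_b:w_t\in X'+L^1(Q)\}$. Call $(\beta,\varphi)$ \emph{admissible} if $\beta$ is Lipschitz on $\R$ with $\beta'$ compactly supported, $\varphi\in C^\infty(\overline Q)$, and either $\beta(0)=0$ or $\varphi\in C_c^\infty(\Omega\times[0,T])$. In that case $\beta(U)\varphi\in X_b$ whenever all truncations of $U$ lie in $X$. The first lemma is classical, see \cite{Po,DP}.

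\begin{lemma}\label{ibp}
One has $Y\subset C([0,T];L^2(\Omega))$. For $v,w\in Y$ and admissible $(\beta,\varphi)$,
\begin{gather}
\langle w_t,v\rangle+\langle v_t,w\rangle=\Big[\int_\Omega vw\Big]_0^T,\label{ibp1}\\
\langle w_t,\beta(w)\varphi\rangle=\Big[\int_\Omega\overline\beta(w)\varphi\Big]_0^T-\int_Q\overline\beta(w)\varphi_t.\label{ibp2}
\end{gather}
\end{lemma}

\begin{proof}
Write $w_t=b-\dv F$. Reflect $w$ evenly, and $b,F$ oddly, across $t=0$ and $t=T$, and mollify in time. Then $w^\ve_t=b^\ve-\dv F^\ve$, the $w^\ve$ are uniformly bounded, and $w^\ve,b^\ve,F^\ve$ converge to $w,b,F$ in $X,L^1,L^{p'}$ respectively. As $\ve,\delta\to0$, the difference $y=w^\ve-w^\delta$ tends to $0$ in $L^2(Q)$, and
\[
\int_0^T\Big|\frac d{dt}\int_\Omega y^2\Big|\le2\|b^\ve-b^\delta\|_1\|y\|_\infty+2\|F^\ve-F^\delta\|_{p'}\|\nabla y\|_p\to0 .
\]
Hence $w^\ve\to w$ in $C([0,T];L^2(\Omega))$. Both formulas hold for $v^\ve,w^\ve$. They pass to the limit, since $v^\ve\wto v$, $w^\ve\wto w$ and $\beta(w^\ve)\varphi\wto\beta(w)\varphi$ in $X_b$.
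\end{proof}

If $w_t$ also contains a measure, the chain rule holds up to an error bounded by that measure.

\begin{lemma}\label{chain}
Let $w\in X_b$ satisfy $w_t=\ell+\lambda$ in $\mathcal D'(Q)$, with $\ell\in X'+L^1(Q)$ and $\lambda\in\M_b(Q)$. Then for $S\in\mathcal S$ and $0\le\varphi\in C_c^\infty(Q)$,
\[
|\langle S(w)_t-S'(w)\ell,\varphi\rangle|\le\|S'\|_\infty\int_Q\varphi\,d|\lambda| .
\]
\end{lemma}

\begin{proof}
Write $\ell=b-\dv F$ and mollify in $(x,t)$ with an even nonnegative kernel. For small $\ve$, multiplying the mollified equation by $S'(w^\ve)\varphi$ gives
\[
\Big|-\int_QS(w^\ve)\varphi_t-\langle b^\ve-\dv F^\ve,S'(w^\ve)\varphi\rangle\Big|
=\Big|\int_QS'(w^\ve)\varphi\,\lambda^\ve\Big|\le\|S'\|_\infty\int_Q\varphi^\ve\,d|\lambda| .
\]
Let $\ve\to0$, noting that $S'(w^\ve)\varphi\wto S'(w)\varphi$ in $X_b$.
\end{proof}

The capacity enters only through the next lemma. It is \cite[Proposition 3.1]{PPP}, and we follow the proof given there.

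\begin{lemma}\label{diffuse}
If $\lambda\in\M_b(Q)$ and $\lambda=w_t+\ell$ in $\mathcal D'(Q)$, with $w\in X_b$ and $\ell\in X'+L^1(Q)$, then $\lambda\in\M_0(Q)$.
\end{lemma}

\begin{proof}
By inner regularity it suffices to show that $\lambda(K)=0$ for every compact $K\subset Q$ of zero capacity. Fix $\zeta\in C_c^\infty(Q;[0,1])$ equal to $1$ on $K$. There are $z_j\to0$ in $X$, with $z_j\ge1$ a.e.\ near $K$, such that $(z_j)_t=\dv Z_j$ and $Z_j\to0$ in $L^{p'}(Q)^N$. We only use $z_j$ and $Z_j$ near $\supp\zeta$, so after mollification we may suppose them smooth.

Take $\Phi\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set $\psi_j=\zeta\Phi(z_j)$. Then $\psi_j\wto0$ in $X_b$, and $w\zeta\Phi'(z_j)$ is bounded in $X$. Therefore
\[
\int_Q\psi_j\,d\lambda=\langle\ell,\psi_j\rangle-\int_Qw\zeta_t\Phi(z_j)+\int_QZ_j\cdot\nabla(w\zeta\Phi'(z_j))\to0 .
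\]
Since $\psi_j=1$ on $K$, this gives $|\lambda(K)|\le|\lambda|(\supp\zeta\setminus K)$, which is arbitrarily small for a suitable $\zeta$.
\end{proof}

\subsection{First properties}

We first restate Definition \ref{defR} for a flux that need not be a function of the gradient.

\begin{definition}\label{pair}
Let $\ell\in X'+L^1(Q)$ and $\nu\in\M_b(Q)$. Let $U$ satisfy \eqref{reg} and let $\sigma\in L^1(Q)^N$. Put
\[
e=|\nabla U|^p+|\sigma|^{p'},\qquad \tau_m^\pm=\frac1m\,\chi_{\{m<\pm U<2m\}}\,\sigma\cdot\nabla U .
\]
We call $(U,\sigma)$ an \textbf{R-pair} with data $(\ell,\nu)$ if
\begin{itemize}
\item[(a)] $\int_{\{|U|<k\}}e\le Ck$ for some $C$ and all $k\ge1$;
\item[(b)] $S(U)_t-\dv(S'(U)\sigma)+S''(U)\,\sigma\cdot\nabla U=S'(U)\ell$ in $\mathcal D'(Q)$, for all $S\in\mathcal S$;
\item[(c)] $\int_Q\varphi\,\tau_m^\pm\to\int_Q\varphi\,d\nu^\pm$ as $m\to\infty$, for all $\varphi\in C(\overline Q)$.
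\end{itemize}
\end{definition}

For an R-pair, (a) and (b) give $S(U)\in Y$ for all $S\in\mathcal S$. In particular $w_m=\overline{H_m}(U)$ is continuous in time, and
\begin{equation}\label{wm}
(w_m)_t-\dv(H_m(U)\sigma)=H_m(U)\ell+\tau_m^+-\tau_m^- .
\end{equation}
The positive and negative parts of $w_m(t)$ are nondecreasing in $m$ and uniformly bounded in $L^1(\Omega)$. This holds for a.e.\ $t$, hence for all $t$ by continuity. So for \emph{every} $t\in[0,T]$, $w_m(t)$ has a limit in $L^1(\Omega)$, which we denote by $U(t)$. Since $S(U)=S(w_m)$ for large $m$, we have $S(U)(t)=S(U(t))$ for $S\in\mathcal S$.

For admissible $(\beta,\varphi)$ we can now define
\[
\cL(\beta,\varphi)=\Big[\int_\Omega\overline\beta(U)\varphi\Big]_0^T-\int_Q\overline\beta(U)\varphi_t+\int_Q\sigma\cdot\nabla(\beta(U)\varphi).
\]

\begin{lemma}\label{balance}
For an R-pair with data $(\ell,\nu)$ and admissible $(\beta,\varphi)$,
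\begin{equation}\label{bal}
\cL(\beta,\varphi)=\langle\ell,\beta(U)\varphi\rangle+\beta(+\infty)\int_Q\varphi\,d\nu^+-\beta(-\infty)\int_Q\varphi\,d\nu^- .
\end{equation}
\end{lemma}

\begin{proof}
Take $m$ so large that $\supp\beta'\subset[-m,m]$. Then $\beta(w_m)=\beta(U)$. Testing \eqref{wm} with $\beta(U)\varphi$ and using \eqref{ibp2}, we get
\begin{multline*}
\Big[\int_\Omega\overline\beta(w_m)\varphi\Big]_0^T-\int_Q\overline\beta(w_m)\varphi_t+\int_QH_m(U)\,\sigma\cdot\nabla(\beta(U)\varphi)\\
=\langle\ell,H_m(U)\beta(U)\varphi\rangle+\beta(+\infty)\int_Q\varphi\,\tau_m^+-\beta(-\infty)\int_Q\varphi\,\tau_m^- .
\end{multline*}
Let $m\to\infty$. The left side tends to $\cL(\beta,\varphi)$ by dominated convergence. By (a), $\int_Q|\nabla H_m(U)|^p\le Cm^{1-p}$, so $H_m(U)\beta(U)\varphi\wto\beta(U)\varphi$ in $X_b$. The last two terms converge by (c).
\end{proof}

By \eqref{A1} and Young's inequality there are $c_1,c_2>0$, depending only on $p,\Lambda_1,\Lambda_2$, with the following property. If $\xi,\xi',G\in\R^N$ and $\sigma=A(x,t,\xi+\xi')-G$, then
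\begin{equation}\label{struct}
|\sigma|^{p'}\le c_1|\xi|^p+\kappa,\qquad |\xi|^p+|\sigma|^{p'}\le c_1\,\sigma\cdot\xi+\kappa,\qquad\text{where }\kappa=c_2(|a|^{p'}+|\xi'|^p+|G|^{p'}).
\end{equation}

\begin{lemma}\label{equiv}
Let $U=u-h$ satisfy \eqref{reg}, let $G\in L^{p'}(Q)^N$, and put $\sigma=A(x,t,\nabla u)-G$. Then $u$ is an R-solution of \eqref{P} relative to $(f,g,h)$ if and only if $(U,\sigma)$ is an R-pair with data $(f-\dv(g-G),\mu_s)$ and $U(0)=u_0$.
\end{lemma}

\begin{proof}
We have $\sigma\in L^1(Q)^N$, because $m_c>p-1$. For an R-solution, (ii) with $\varphi=1$ and \eqref{struct} with $G=0$ give $\int_{\{m\le|U|<2m\}}|\nabla U|^p=O(m)$ as $m\to\infty$. Summing over dyadic $m$ and using the first inequality of \eqref{struct}, we obtain (a). So (a) holds on both sides of the equivalence.

By (a) and H\"older's inequality, $\frac1m\int_{\{|U|<2m\}}|G||\nabla U|\to0$. Hence (ii) is equivalent to (c). Condition (b) is (i) restricted to $\varphi\in C_c^\infty(Q)$, since the terms containing $G$ cancel. Finally, if (b) holds, then by \eqref{ibp1} condition (i) reduces to $\int_\Omega(S(U(0))-S(u_0))\varphi(0)=0$ for all $S$ and $\varphi$, that is, to $U(0)=u_0$.
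\end{proof}

\emph{From now on the hypotheses of Theorem \ref{main} are in force}, and $C$ denotes constants independent of $n,k,m$. Put
\[
A_n(\xi)=A(x,t,\xi+\nabla h_n)-g_n,\qquad \sigma_n=A_n(\nabla U_n),\qquad \kappa_n=c_2(|a|^{p'}+|\nabla h_n|^p+|g_n|^{p'}),
\]
and $\rho_{n,0}=\rho_n^1-\dv\rho_n^2$, $\eta_{n,0}=\eta_n^1-\dv\eta_n^2$. The sequence $(\kappa_n)$ converges in $L^1(Q)$. By Lemma \ref{equiv}, $(U_n,\sigma_n)$ is an R-pair with data $(f_n+\rho_{n,0}-\eta_{n,0},\ \rho_{n,s}-\eta_{n,s})$, and $U_n(0)=u_{0,n}$. Let $e_n$ and $\cL_n$ be the quantities $e$ and $\cL$ for this pair. The next lemma contains all that we use of the equation for $u_n$.

\begin{lemma}\label{basic}
For $\varphi\in C_c^\infty(\Omega\times[0,T])$,
\begin{equation}\label{eqn}
\cL_n(1,\varphi)=\int_Qf_n\varphi+\int_Q\varphi\,d(\rho_n-\eta_n).
\end{equation}
If $(\beta,\varphi)$ is admissible, and $\psi_1,\psi_2\in C^\infty(\overline Q)$ are nonnegative with $-\psi_2\le\beta(r)\varphi\le\psi_1$ for all $r\in\R$, then
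\begin{equation}\label{ineq}
\cL_n(\beta,\varphi)\le\int_Qf_n\beta(U_n)\varphi+\int_Q\psi_1\,d\rho_n+\int_Q\psi_2\,d\eta_n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{diffuse} with $w=0$, the measure $\rho_{n,0}=\rho_n-\rho_{n,s}$ lies in $\M_0(Q)$. It is therefore singular with respect to $\rho_{n,s}$, and $\rho_n\ge0$ forces $\rho_{n,0}\ge0$. Likewise $\eta_{n,0}\ge0$.

Let $\gamma$ be either of these two measures. If $v$ is Lipschitz with compact support in $\Omega\times[0,T]$, then $\langle\gamma,v\rangle=\int_Qv\,d\gamma$, as one sees by cutting off in time and mollifying. So \eqref{bal} gives \eqref{eqn}.

Now let $v\in X_b$ and $v\le\psi$, where $0\le\psi\in C^\infty(\overline Q)$. Choose $v_j\in C_c^\infty(Q)$ with $v_j\wto v$ in $X_b$. The functions $\min\{v_j,\psi\}$ are Lipschitz and compactly supported, and they tend to $v$ in the same sense. Hence $\langle\gamma,v\rangle\le\int_Q\psi\,d\gamma$. In particular
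\[
\langle\rho_{n,0}-\eta_{n,0},\beta(U_n)\varphi\rangle\le\int_Q\psi_1\,d\rho_{n,0}+\int_Q\psi_2\,d\eta_{n,0}.
\]
Since $(\rho_{n,s}-\eta_{n,s})^+\le\rho_{n,s}$ and $(\rho_{n,s}-\eta_{n,s})^-\le\eta_{n,s}$, \eqref{ineq} follows from \eqref{bal}.
\end{proof}

The a priori estimates are obtained in the usual way, as in \cite{BDGO}.

\begin{proposition}\label{compact}
For $k\ge1$,
\begin{equation}\label{apriori}
\|U_n\|_{L^\infty(0,T;L^1(\Omega))}\le C,\qquad \int_{\{|U_n|<k\}}e_n\le Ck .
\end{equation}
There are $U$ satisfying \eqref{reg} and $\sigma\in L^1(Q)^N$ such that, along a subsequence,
\begin{gather*}
U_n\to U\text{ in }L^1(Q)\text{ and a.e.},\qquad (\nabla U_n,\sigma_n)\wto(\nabla U,\sigma)\text{ weakly in }L^1(Q)^{2N},\\
T_k(U_n)\wto T_k(U)\text{ weakly in }X\text{ for all }k>0.
\end{gather*}
For every open set $I\subset\R$ and $0\le\varphi\in C(\overline Q)$, the function $e=|\nabla U|^p+|\sigma|^{p'}$ satisfies
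\begin{equation}\label{lsc}
\int_{\{U\in I\}}\varphi\,e\le\liminf_{n\to\infty}\int_{\{U_n\in I\}}\varphi\,e_n .
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{ineq} with $\beta=T_k$, $\varphi=\varphi(t)\in[0,1]$ and $\psi_1=\psi_2=k$. Since $0\le\overline{T_k}(r)\le k|r|$, we get from \eqref{struct}
\[
-\int_Q\overline{T_k}(U_n)\varphi_t+\frac1{c_1}\int_{\{|U_n|<k\}}\varphi\,e_n\le Ck\qquad(k\ge1).
\]
The choice $\varphi=1$ gives the second bound in \eqref{apriori}. For the first, take $k=1$ and $\varphi(t)=\int_t^T\theta$, where $\theta$ is any smooth probability density on $[0,T]$, and use $|r|\le\overline{T_1}(r)+1$.

The Gagliardo--Nirenberg inequality (see \cite[Chapter I]{DiB}) states that
\[
\int_\Omega|v|^{p(N+1)/N}\le C\,\|v\|_{L^1(\Omega)}^{p/N}\int_\Omega|\nabla v|^p\qquad\text{for }v\in W_0^{1,p}(\Omega).
\]
With \eqref{apriori} it yields $\int_Q|T_k(U_n)|^{p(N+1)/N}\le Ck$. For $r\ge1$ and $k=r^{N/(N+1)}$ we deduce
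\[
|\{|\nabla U_n|>r\}|\le|\{|U_n|\ge k\}|+Ckr^{-p}\le Ck^{1-p(N+1)/N}+Ckr^{-p}\le Cr^{-m_c}.
\]
So $(U_n)$ is bounded in $L^q(0,T;W_0^{1,q}(\Omega))$ for $1\le q<m_c$. Since $m_c>\max\{1,p-1\}$, the sequences $(U_n)$, $(\nabla U_n)$ and, by \eqref{struct}, $(\sigma_n)$ are bounded in $L^q(Q)$ for some $q>1$.

By \eqref{eqn}, $(U_n)_t=\dv\sigma_n+f_n+\rho_n-\eta_n$. Hence, for fixed $\ve$, the mollifications $U_n^\ve$ in the variable $x$ are locally bounded in $BV$ with respect to $(x,t)$, and so are locally precompact in $L^1$. Also $\|U_n^\ve-U_n\|_{L^1(K)}\le C\ve$ for compact $K\subset Q$ and small $\ve$. Thus $(U_n)$ is precompact in $L^1_{\rm loc}(Q)$, and in $L^1(Q)$ by equi-integrability. The stated convergences and \eqref{reg} follow by weak compactness and Fatou's lemma.

Finally, $z_n=\chi_{\{U_n\in I\}}\chi_{\{U\in I\}}\to\chi_{\{U\in I\}}$ a.e., because $I$ is open. By Remark \ref{prod}, $z_n(\nabla U_n,\sigma_n)\wto\chi_{\{U\in I\}}(\nabla U,\sigma)$ weakly in $L^1$. Weak lower semicontinuity of convex integrals gives \eqref{lsc}.
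\end{proof}

\section{The convergence theorem}\label{sec3}

We work along the subsequence of Proposition \ref{compact}, refined so that $h_n$, $\nabla h_n$ and $g_n$ converge a.e. Set $u=U+h$. The symbols $e$, $\tau_m^\pm$ and $\cL$ now refer to the limit $(U,\sigma)$. By \eqref{apriori} and \eqref{lsc}, this pair satisfies condition (a) of Definition \ref{pair}. By \eqref{eqn},
\begin{equation}\label{dist}
U_t-\dv\sigma=f+\mu_s\qquad\text{in }\mathcal D'(Q).
\end{equation}

\begin{proof}[Scheme of the proof of Theorem \ref{main}]
Lemmas \ref{tail}--\ref{energy} below show, without using \eqref{A2}, that
\begin{gather}
(U,\sigma)\text{ is an R-pair with data }(f,\mu_s),\text{ and }U(0)=u_0,\label{claim1}\\
\limsup_{n\to\infty}\int_Q\sigma_n\cdot\nabla T_k(U_n)\le\int_Q\sigma\cdot\nabla T_k(U)\qquad\text{for all }k>0.\label{claim2}
\end{gather}
The theorem follows from these two facts by the monotonicity argument of Leray and Lions \cite{LL}. Fix $k>0$ and put
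\[
\xi=\nabla T_k(U),\qquad \chi_n=\chi_{\{|U_n|<k\}},\qquad \Delta_n=\chi_n\,(\sigma_n-A_n(\xi))\cdot(\nabla U_n-\xi)\ge0 .
\]
Then
\[
\int_Q\Delta_n=\int_Q\sigma_n\cdot\nabla T_k(U_n)-\int_Q\chi_n\sigma_n\cdot\xi-\int_QA_n(\xi)\cdot(\nabla T_k(U_n)-\chi_n\xi).
\]
Outside $\{|U|<k\}$ we have $\xi=0$. On this set $\chi_n\to1$ a.e., and $\chi_n\sigma_n\wto\sigma$ weakly in $L^{p'}$, by Remark \ref{prod} and \eqref{apriori}. So the second integral on the right tends to $\int_Q\sigma\cdot\xi$. The third tends to $0$, since $A_n(\xi)$ converges strongly in $L^{p'}$ and the other factor tends weakly to $0$ in $L^p$. By \eqref{claim2}, $\Delta_n\to0$ in $L^1(Q)$.

On $\{|U_n|<k\}$ we have $\sigma_n\cdot\nabla U_n=\Delta_n+\sigma_n\cdot\xi+A_n(\xi)\cdot(\nabla U_n-\xi)$. Hence \eqref{struct} and Young's inequality give
\begin{equation}\label{dom}
|\nabla T_k(U_n)|^p\le\chi_ne_n\le C(\Delta_n+|\xi|^p+\kappa_n).
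\end{equation}

Pass to a subsequence along which $\Delta_n\to0$ a.e.\ for every integer $k$. At almost every point of $\{|U|<k\}$, the sequence $(\nabla U_n)$ is then bounded by \eqref{dom}, and each of its cluster points $\xi'$ satisfies
\[
(A(x,t,\xi'+\nabla h)-A(x,t,\nabla U+\nabla h))\cdot(\xi'-\nabla U)=0 .
\]
By \eqref{A2}, $\xi'=\nabla U$. Thus $\nabla U_n\to\nabla U$ and $\nabla u_n\to\nabla u$ a.e.\ in $Q$, and therefore $\sigma=A(x,t,\nabla u)-g$. By \eqref{claim1} and Lemma \ref{equiv} with $G=g$, the function $u$ is an R-solution of \eqref{P}.

For any real $k>0$ we also have $\nabla T_k(U_n)\to\nabla T_k(U)$ a.e., since $\nabla U=0$ a.e.\ on $\{|U|=k\}$. The right side of \eqref{dom} converges in $L^1(Q)$, so Vitali's theorem gives $T_k(U_n)\to T_k(U)$ in $X$.
\end{proof}

It remains to prove \eqref{claim1} and \eqref{claim2}. We begin by locating the energy carried by the high levels of $U_n$. This is a version of \cite[Lemma 6.1]{DMOP} and \cite[Lemma 3.3]{BN}. For $0\le\varphi\in C^\infty(\overline Q)$ and $m\ge1$ put
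\[
\Theta_m^\pm(\varphi)=\limsup_{n\to\infty}\frac1m\int_{\{m<\pm U_n<2m\}}\varphi\,e_n ,
\]
which is finite by \eqref{apriori}.

\begin{lemma}\label{tail}
For $0\le\varphi\in C^\infty(\overline Q)$, one has $\ \displaystyle\limsup_{m\to\infty}\Theta_m^\pm(\varphi)\le c_1\int_Q\varphi\,d\mu_s^\pm$.
\end{lemma}

\begin{proof}
Apply \eqref{ineq} with $\beta=(1-H_m)\chi_{(0,\infty)}$, $\psi_1=\varphi$ and $\psi_2=0$. Here $\beta'=\frac1m\chi_{(m,2m)}$ and $0\le\overline\beta(r)\le r\chi_{\{r>m\}}$. Dropping the nonnegative term at $t=T$, we find
\[
\frac1m\int_{\{m<U_n<2m\}}\varphi\,\sigma_n\cdot\nabla U_n\le\int_Q\varphi\,d\rho_n+\|\varphi\|_{C^1}\Big(\int_{\{u_{0,n}>m\}}u_{0,n}+\int_{\{U_n>m\}}(U_n+|\sigma_n|+|f_n|)\Big).
\]
The last parenthesis tends to $0$ as $m\to\infty$, uniformly in $n$: the integrands are equi-integrable, and the sets have measure at most $C/m$. Now use $e_n\le c_1\sigma_n\cdot\nabla U_n+\kappa_n$ and the narrow convergence of $\rho_n$. For the other sign take $\beta=-(1-H_m)\chi_{(-\infty,0)}$, $\psi_1=0$ and $\psi_2=\varphi$.
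\end{proof}

The next lemma is the main step.

\begin{lemma}\label{ren}
The pair $(U,\sigma)$ satisfies condition {\rm(b)} with $\ell=f$.
\end{lemma}

\begin{proof}
For $m\ge1$ put
\[
w_m=\overline{H_m}(U)\in X_b,\qquad \ell_m=H_m(U)f+\dv(H_m(U)\sigma)\in X'+L^1(Q),\qquad \lambda_m=(w_m)_t-\ell_m .
\]
Let $\zeta\in C_c^\infty(Q)$ and $\varphi\in C^\infty(\overline Q)$ with $|\zeta|\le\varphi$. Apply \eqref{ineq} to $(H_m,\zeta)$, with $\psi_1=\psi_2=\varphi$. Since $|\sigma_n\cdot\nabla U_n|\le e_n$, we obtain
\[
\int_Q\Big(-\overline{H_m}(U_n)\zeta_t+H_m(U_n)(\sigma_n\cdot\nabla\zeta-f_n\zeta)\Big)\le\int_Q\varphi\,d(\rho_n+\eta_n)+\frac1m\int_{\{m<|U_n|<2m\}}\varphi\,e_n .
\]
By Remark \ref{prod}, the left side tends to $\langle\lambda_m,\zeta\rangle$ as $n\to\infty$. Take the supremum over $\zeta$, first for $\varphi=1$ and then for any $\varphi\ge0$. This shows that $\lambda_m\in\M_b(Q)$ and
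\begin{equation}\label{lam}
\int_Q\varphi\,d|\lambda_m|\le\int_Q\varphi\,d|\mu_s|+\Theta_m^+(\varphi)+\Theta_m^-(\varphi).
\end{equation}

Now fix $S\in\mathcal S$ and consider the error in (b),
\[
D=S(U)_t-\dv(S'(U)\sigma)+S''(U)\,\sigma\cdot\nabla U-S'(U)f .
\]
If $\supp S'\subset[-m,m]$, then $S(w_m)=S(U)$ and $S'(w_m)=S'(U)$, and $H_m=1$ on $\supp S'$. Hence $D=S(w_m)_t-S'(w_m)\ell_m$ for all large $m$. Apply Lemma \ref{chain} and \eqref{lam}, and let $m\to\infty$. Lemma \ref{tail} gives
\[
|\langle D,\varphi\rangle|\le(1+c_1)\|S'\|_\infty\int_Q\varphi\,d|\mu_s|\qquad\text{for }0\le\varphi\in C_c^\infty(Q).
\]
Since nonnegative distributions are measures, $D$ is a measure, and $|D|\le(1+c_1)\|S'\|_\infty|\mu_s|$. So $D$ is concentrated on a set of zero capacity. But $S(U)\in X_b$, and $D-S(U)_t\in X'+L^1(Q)$ by (a). Lemma \ref{diffuse} then gives $D\in\M_0(Q)$. Therefore $D=0$.
\end{proof}

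\begin{lemma}\label{conc}
The pair $(U,\sigma)$ satisfies condition {\rm(c)} with $\nu=\mu_s$.
\end{lemma}

\begin{proof}
By (a), the functions $\tau_m^\pm$, $m\ge1$, are bounded in $L^1(Q)$. Suppose that they converge weak-$*$ in $C(\overline Q)'$ to measures $\tau^\pm$ along some sequence $m\to\infty$. It suffices to prove that $\tau^\pm=\mu_s^\pm$.

By \eqref{lsc}, $\int_Q\varphi|\tau_m^\pm|\le\Theta_m^\pm(\varphi)$ for $0\le\varphi\in C^\infty(\overline Q)$. So Lemma \ref{tail} gives $|\tau^\pm|\le c_1\mu_s^\pm$ on $\overline Q$. In particular $\tau^\pm$ do not charge $\partial Q$. By Lemma \ref{ren} with $S=\overline{H_m}$, and by \eqref{dist},
\[
\tau_m^+-\tau_m^-=\overline{H_m}(U)_t-\dv(H_m(U)\sigma)-H_m(U)f\ \longrightarrow\ U_t-\dv\sigma-f=\mu_s^+-\mu_s^-
\]
in $\mathcal D'(Q)$. Thus $\tau^+-\mu_s^+=\tau^--\mu_s^-$. This measure is absolutely continuous with respect to each of the mutually singular measures $\mu_s^+$ and $\mu_s^-$, so it is zero.
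\end{proof}

We now know that $(U,\sigma)$ is an R-pair with data $(f,\mu_s)$, so the identity \eqref{bal} applies to it.

\begin{lemma}\label{energy}
One has $U(0)=u_0$, and \eqref{claim2} holds.
\end{lemma}

\begin{proof}
By \eqref{eqn}, narrow convergence and \eqref{bal}, we have $\cL_n(1,\varphi)\to\cL(1,\varphi)$ for $\varphi\in C_c^\infty(\Omega\times[0,T])$. The integrals over $Q$ in $\cL_n(1,\varphi)$ converge to those in $\cL(1,\varphi)$, by Proposition \ref{compact}. Hence so do the boundary terms. Taking $\varphi=(T-t)z(x)$ and $\varphi=tz(x)$, we obtain
\[
U(0)=u_0,\qquad \int_\Omega U_n(T)z\to\int_\Omega U(T)z\quad\text{for all }z\in C_c^\infty(\Omega).
\]
For $|z|\le k$ we have $\overline{T_k}(r)\ge rz-z^2/2$, with equality when $z=T_k(r)$. Use this with $r=U_n(T)$ and $z\in C_c^\infty(\Omega;[-k,k])$, let $n\to\infty$, and then let $z\to T_k(U(T))$ a.e. The result is
\begin{equation}\label{end}
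\liminf_{n\to\infty}\int_\Omega\overline{T_k}(U_n(T))\ge\int_\Omega\overline{T_k}(U(T)).
\end{equation}

Finally take $(\beta,\varphi)=(T_k,1)$ in \eqref{ineq} and in \eqref{bal}:
\begin{align*}
\int_\Omega\overline{T_k}(U_n(T))+\int_Q\sigma_n\cdot\nabla T_k(U_n)&\le\int_\Omega\overline{T_k}(u_{0,n})+\int_Qf_nT_k(U_n)+k(\rho_n+\eta_n)(Q),\\
\int_\Omega\overline{T_k}(U(T))+\int_Q\sigma\cdot\nabla T_k(U)&=\int_\Omega\overline{T_k}(u_0)+\int_QfT_k(U)+k(\mu_s^++\mu_s^-)(Q).
\end{align*}
By the hypotheses and Remark \ref{prod}, the right side of the first line converges to the right side of the second. Together with \eqref{end}, this proves \eqref{claim2}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004), 227--260.

\bibitem{BN} M.-F. Bidaut-V\'eron and Q.-H. Nguyen, \emph{Stability properties for quasilinear parabolic equations with measure data}, J. Eur. Math. Soc. 17 (2015), 2103--2135; arXiv:1409.1518.

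\bibitem{BM} D. Blanchard and F. Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 1137--1152.

\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et and L. Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. 147 (1997), 237--258.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina and A. Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 741--808.

\bibitem{DKM} C. De Filippis, T. Kuusi and G. Mingione, \emph{SOLA are unique}, arXiv:2612.27173.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

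\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DPP} J. Droniou, A. Porretta and A. Prignet, \emph{Parabolic capacity and soft measures for nonlinear equations}, Potential Anal. 19 (2003), 99--161.

\bibitem{DP} J. Droniou and A. Prignet, \emph{Equivalence between entropy and renormalized solutions for parabolic equations with smooth measure data}, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 181--205.

\bibitem{LL} J. Leray and J.-L. Lions, \emph{Quelques r\'esultats de Vi\v{s}ik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder}, Bull. Soc. Math. France 93 (1965), 97--107.

\bibitem{Ma} A. Malusa, \emph{A new proof of the stability of renormalized solutions to elliptic equations with measure data}, Asymptot. Anal. 43 (2005), 111--129.

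\bibitem{Pe} F. Petitta, \emph{Renormalized solutions of nonlinear parabolic equations with general measure data}, Ann. Mat. Pura Appl. 187 (2008), 563--604.

\bibitem{PPP} F. Petitta, A. C. Ponce and A. Porretta, \emph{Diffuse measures and nonlinear parabolic equations}, J. Evol. Equ. 11 (2011), 861--905.

\bibitem{PP} F. Petitta and A. Porretta, \emph{On the notion of renormalized solution to nonlinear parabolic equations with general measure data}, J. Elliptic Parabol. Equ. 1 (2015), 201--214; arXiv:1506.03671.

\bibitem{Po} A. Porretta, \emph{Existence results for nonlinear parabolic equations via strong convergence of truncations}, Ann. Mat. Pura Appl. 177 (1999), 143--172.

\end{thebibliography}

\end{document}
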